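\documentclass[11pt]{amsart}
\usepackage{amssymb,array}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\om}{\omega}

\begin{document}

\title{On syzygies of the Freudenthal variety and its series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all terms of the equivariant minimal free resolution of the Freudenthal variety $E_7/P_7\subset\PP^{55}$ and of the spinor variety $\Gr^+_{\mathrm{iso}}(6,12)\subset\PP^{31}$. Both follow from one formula, valid for the Legendrian highest weight orbits attached to the Lie algebras $D_4$, $E_6$, $E_7$, $E_8$. The irreducible syzygies are indexed by the roots $\gamma$ of this larger algebra that make an acute angle with its trivalent simple root $\beta$, and $\gamma$ occurs with multiplicity $(\gamma,\beta)$. The proof identifies the syzygies with the homology of a Heisenberg algebra with coefficients in a simple highest weight module.
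\end{abstract}

\maketitle

\section*{Introduction}

Let $X=G/P$ be the projectivized orbit of the highest weight vector in an irreducible representation of a complex semisimple group, and let $R$ be the space of syzygies of its coordinate algebra. Gorodentsev, Khoroshkin and Rudakov \cite{GKR} identified $R$ with the cohomology of a graded Lie superalgebra $L_{\ge2}$ and showed that $R$ is a Frobenius algebra when $X$ is subcanonical. They also recomputed $R$ for $\Gr(2,N)$ and for rational normal curves. The same space appears in physics as the field content of the canonical supermultiplet of $X$, see \cite{CJPS}.

Complete descriptions of $R$ as a $G$-module are rare. The main ones concern Segre products of two projective spaces \cite{La}, quadratic Veronese varieties and $\Gr(2,N)$ \cite{JPW}, the spinor tenfold, and the Cayley plane $E_6/P_1$ \cite{EH2}. Enright and Hunziker \cite{EH1,EH2} explained these cases uniformly. Each time the ambient space is an \emph{abelian} nilradical in a larger Lie algebra, and the coordinate algebra is a unitary highest weight module. The other exceptional Hermitian symmetric space, the Freudenthal variety $E_7/P_7$, is not of this kind. It has codimension $28$ in $\PP^{55}$. To our knowledge its resolution has not been determined, nor has that of the spinor variety in $\PP^{31}$. For related computations see \cite{KW} on orbit closures in types $E_6$, $F_4$, $G_2$, and \cite{FTW} on Schubert varieties in $E_7/P_7$.

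The goal of this paper is to settle these two cases. They belong to the series
\[
(\PP^1)^3,\qquad \Gr(3,6),\qquad \Gr^+_{\mathrm{iso}}(6,12),\qquad E_7/P_7
\]
of Legendrian varieties \cite{LM}, and Theorem~\ref{main} gives the syzygies of all four at once. The answer is small. For the Freudenthal variety the Betti numbers reach $678\,132\,000$, yet the whole resolution has only $58$ irreducible summands. Apart from two equal summands in the middle, they are arranged like the $56$ Schubert cells of the variety itself. We do not solve the problem for arbitrary highest weight orbits, and \S\ref{limits} explains why the method stops here.

The paper consists of five sections. In \S1 we fix the root combinatorics and state the theorem. In \S2 we replace the abelian nilradical by a Heisenberg algebra $\fn$ and show that $R=H_\bullet(\fn,E)$ for a simple highest weight module $E$. This module is one of those studied by Joseph \cite{Jo}, and its $G$-types are the ones found by Gross and Wallach \cite{GW} in the quaternionic minimal representation. We claim no novelty for its existence, but we include the short proof of what we need.

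In \S3 we find the homological degree of each syzygy. Jantzen's sum formula bounds it from above, and Frobenius duality turns this bound into an equality. In \S4 we find the multiplicities by translating $E$ off its wall and localizing at subtori of codimension two. The resulting character formula has coefficients linear in a root, like the subregular formulas of Kac--Wakimoto and Bezrukavnikov--Kac--Krylov \cite{BKK}. Our proof uses neither unitarity nor Kazhdan--Lusztig theory. In \S5 we write out the resolutions.

\section{Legendrian orbits and the trivalent root}

\subsection{Basic notations}\label{not}
Let $\fe$ be a simple complex Lie algebra of type $D_4$, $E_6$, $E_7$ or $E_8$. We write $\Phi$ for its root system, normalized by $(\delta,\delta)=2$, $W$ for the Weyl group, $\varepsilon$ for the sign character of $W$, $\theta$ for the highest root, and $\rho$ for the half sum of positive roots. The Coxeter number of $\fe$ is $6c$, where $c$ is given in the table below. Thus $(\rho,\theta)=6c-1$.

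The sets $\Phi_i=\{\delta\in\Phi\mid(\delta,\theta)=i\}$ define a grading $\fe=\fe_{-2}\oplus\dots\oplus\fe_2$. Put
\[
\fl=\fe_0=\fg\oplus\CC\theta^\vee,\qquad V=\fe_{-1},\qquad \fe_{-2}=\CC z,\qquad \fn=V\oplus\CC z .
\]
Here $\fg$ is semisimple with root system $\Phi_0$, and its Weyl group $W_0$ is the stabilizer of $\theta$. The algebra $\fn$ is a Heisenberg algebra with centre $\CC z$. The $\fg$-module $V$ is minuscule and self-dual. Its highest weight vector is the root vector $f_\alpha$, where $\alpha$ is the only simple root in $\Phi_1$. Let $X\subset\PP(V^*)$ be the highest weight orbit.
\[
\begin{array}{c|cccc}
\fe & D_4 & E_6 & E_7 & E_8\\ \hline
c & 1&2&3&5\\
\fg & A_1\times A_1\times A_1 & A_5 & D_6 & E_7\\
X & (\PP^1)^3 & \Gr(3,6) & \Gr^+_{\mathrm{iso}}(6,12) & E_7/P_7
\end{array}
\]
In all four cases
\[
\dim V=12c-4,\qquad \dim X=6c-3,\qquad \om_X=\mathcal O_X(-(4c-2)),
\]
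and each simple factor of $\fg$ has Coxeter number $4c-2$.

The square $S^2V$ is the sum of its Cartan component and a copy $Q$ of the adjoint module $\fg$. The module $\Lambda^2V$ has no constituent in common with $\fg$. Indeed, it is the sum of a trivial module and of three irreducibles of dimension $9$ (for $D_4$), or of one irreducible of dimension $189$, $495$, $1539$ (for $E_6$, $E_7$, $E_8$).

By Kostant's theorem \cite[\S1.3]{GKR} the coordinate algebra of $X$ is $A=S/(Q)$, where $S=\Sym V$. Each component $A_k$ is an irreducible $\fg$-module with highest weight vector $f_\alpha^k$. As in \cite{GKR}, we write
\[
R_{p,q}=\Tor_p^S(A,\CC)_q
\]
for the $p$-th syzygies of internal degree $q$. Since $X$ is subcanonical, the Frobenius pairing of \cite[\S2]{GKR} gives isomorphisms of $\fg$-modules
\begin{equation}\label{dual}
R_{p,q}^*\simeq R_{6c-2-p,\;8c-2-q}.
\end{equation}

\subsection{Roots adjacent to the trivalent node}
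Let $\beta$ be the trivalent simple root of $\fe$, let $\beta_1,\beta_2,\beta_3$ be its neighbours, and let $\om_\beta$ be its fundamental weight. Put
\[
\Lambda=\rho-\om_\beta,\qquad \Psi=\{\delta\in\Phi\mid(\delta,\beta)=0\},\qquad \Gamma_1=\{\gamma\in\Phi\mid(\gamma,\beta)=1\},
\]
and $\Gamma=\Gamma_1\cup\{\beta\}$. The weight $\Lambda$ is dominant and is orthogonal to no root except $\pm\beta$.

Since $\beta$ is conjugate to $\theta$, the pair $(\Psi,\Gamma_1)$ is isomorphic to $(\Phi_0,\Phi_1)$. So $\Gamma_1$ is a single orbit of the Weyl group of $\Psi$, and it is a copy of the set of weights of $V$. Let $\rho_\Psi$ be the half sum of the positive roots lying in $\Psi$. For $\gamma\in\Gamma$ we define
\begin{equation}\label{pq}
p(\gamma)=3c-1-(\rho_\Psi,\gamma)-\tfrac12\sgn(\Lambda,\gamma),\qquad
q(\gamma)=4c-1-(\Lambda,\gamma).
\end{equation}

\begin{lemma}\label{roots}
\begin{enumerate}
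\item The simple roots of $\Psi$ are the simple roots of $\Phi$ orthogonal to $\beta$ together with the three roots $\beta+\beta_i+\beta_j$, $i\ne j$. The weight $\Lambda$ takes the value $1$ on the former and $2$ on the latter.
\item For $\gamma\in\Gamma_1$ the number $(\rho_\Psi,\gamma)$ lies in $\frac12+\mathbb Z$ and has the same sign as $(\Lambda,\gamma)$.
\item For $\gamma\in\Gamma$ the number $p(\gamma)$ is an integer. It is less than, equal to or greater than $3c-1$ according as $(\Lambda,\gamma)$ is positive, zero or negative.
\item If $\gamma,\gamma'\in\Gamma_1$ and $\gamma-\gamma'$ is a positive root of $\Psi$, then $p(\gamma')>p(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The roots listed in (1) are positive and lie in $\Psi$. Their scalar products form the Cartan matrix of type $A_1^3$, $A_5$, $D_6$, $E_7$ respectively. Hence they are the simple roots of $\Psi$.

Call $(\rho_\Psi,\gamma)$ the level of $\gamma\in\Gamma_1$. Since $V$ is minuscule, the levels run from $\frac12\dim X=3c-\frac32$ to its negative in unit steps. The number of elements on each level is given by the Poincar\'e polynomial of $X$. These polynomials are
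\[
(1+t)^3,\qquad \begin{bmatrix}6\\3\end{bmatrix}_t,\qquad \prod_{i=1}^5(1+t^i),\qquad
\frac{(1-t^{10})(1-t^{14})(1-t^{18})}{(1-t)(1-t^5)(1-t^9)},
\]
and in each of them the two middle coefficients equal $3$. So exactly three elements have level $\frac12$.

By (1) we have $(\rho_\Psi,\beta_i+\beta_j)=1$ for $i\ne j$, whence $(\rho_\Psi,\beta_i)=\frac12$. Thus the elements of level $\frac12$ are the roots $\beta+\beta_i$, and $\Lambda$ equals $1$ on them. Any element of positive level is brought to level $\frac12$ by subtracting simple roots of $\Psi$, so $\Lambda$ is positive on it. The involution $\gamma\mapsto\beta-\gamma$ of $\Gamma_1$ changes the signs of both $(\rho_\Psi,\gamma)$ and $(\Lambda,\gamma)$. This proves (2). Assertions (3) and (4) follow from (2) and \eqref{pq}.
\end{proof}

In other words, draw the weight diagram of $\Gamma_1$ and number its levels from the top by $0,1,\dots,6c-3$. Then $p(\gamma)$ is the number of the level in the upper half of the diagram, and this number plus one in the lower half. The root $\beta$ fills the gap $p=3c-1$.

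\subsection{The syzygies}
Let $\Xi$ be the set of weights in $W\Lambda$ that are strictly dominant for $\Phi_0$. The map $w\mapsto w^{-1}\theta$ identifies $W_0\backslash W$ with $\Phi$. The weight $w\Lambda$ is regular for $\Phi_0$ if and only if $(w^{-1}\theta,\beta)\ne0$, and the stabilizer of $\Lambda$ is $\{1,s_\beta\}$. We obtain a bijection
\[
\Gamma\to\Xi,\qquad \gamma\mapsto\mu_\gamma=w\Lambda,
\]
where $w$ is the unique element such that $w\gamma=\theta$ and $w\Lambda$ is dominant for $\Phi_0$. Note that $(\mu_\gamma,\theta)=(\Lambda,\gamma)$.

Let $V_\gamma$ be the irreducible $\fl$-module with highest weight $\mu_\gamma-\rho$. As a $\fg$-module it has Dynkin labels $(\Lambda,\delta)-1$, where $\delta$ runs through the simple roots of $\Phi\cap\gamma^\perp$ for the chamber of $\Lambda$.

\begin{theorem}\label{main}
For each of the four varieties of \S\ref{not} and all $p,q$ there is an isomorphism of $\fg$-modules
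\[
R_{p,q}\simeq\bigoplus_{\substack{\gamma\in\Gamma\\ p(\gamma)=p,\ q(\gamma)=q}}V_\gamma^{\oplus(\gamma,\beta)} .
\]
In particular, $R$ has $\dim V+2$ irreducible summands. Every $R_{p,q}$ is multiplicity free, except for the middle component $R_{3c-1,\,4c-1}=V_\beta\oplus V_\beta$.
\end{theorem}

The proof occupies the next three sections.

\section{Syzygies as homology of the Heisenberg algebra}

\subsection{Highest weight modules}
For an integral weight $\mu$ that is strictly dominant for $\Phi_0$, let $M(\mu)$ be the parabolic Verma module induced from the irreducible $\fl$-module with highest weight $\mu-\rho$. It is free over $U(\fn)$. Let $E(\mu)$ be its simple quotient. We are interested in
\[
\lambda=\rho-c\,\theta,\qquad M=M(\lambda),\qquad E=E(\lambda).
\]
The module $M$ is induced from a character of $\fl$, so $M=U(\fn)v$ for a highest weight vector $v$.

\begin{lemma}\label{top}
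We have $\lambda=\mu_{\gamma_0}$ for a root $\gamma_0\in\Gamma_1$ with $p(\gamma_0)=0$.
\end{lemma}

\begin{proof}
The path in the Dynkin diagram from $\alpha$ to $\beta$ has $c$ nodes. The Dynkin labels of $\lambda$ are $1-c$ at $\alpha$ and $1$ elsewhere. Apply, in order, the reflections at the first $c-1$ nodes of the path. This takes $\lambda$ to $\Lambda$. It takes $\theta$ to a root $\gamma_0$ with label $1$ at $\beta$, label $-1$ at the preceding node of the path if $c>1$, and all other labels zero. Hence $\gamma_0\in\Gamma_1$ and $\lambda=\mu_{\gamma_0}$.

By Lemma~\ref{roots}(1) the root $\gamma_0$ is dominant for $\Psi$. So it has the top level $3c-\frac32$, and $p(\gamma_0)=0$.
\end{proof}

\subsection{The quadrics annihilate the highest weight vector}
We embed $Q\subset S^2V$ into $U(\fn)$ by symmetrization.

\begin{lemma}\label{sing}
The subspace $Qv\subset M$ maps to zero in $E$.
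\end{lemma}

\begin{proof}
Choose root vectors $e_\delta,f_\delta$ dual under the invariant form. On an irreducible $\fl$-submodule of $M$ with highest weight $\mu-\rho$ the Casimir element of $\fe$ acts as
\[
|\mu|^2-|\rho|^2+2\sum_{\delta\in\Phi_1\cup\{\theta\}}f_\delta e_\delta .
\]
On the whole of $M$ it acts by $|\lambda|^2-|\rho|^2$. An irreducible summand of $Qv$ has $\mu=\lambda+\theta'-\theta$, where $\theta'$ is the highest root of a simple factor of $\fg$. Since $(\lambda,\theta')=4c-3$ and $(\lambda,\theta)=4c-1$, we get
\[
|\mu|^2-|\lambda|^2=2(\lambda,\theta'-\theta)+4=0 .
\]
Hence $\sum f_\delta e_\delta x=0$ for all $x\in Qv$.

The map $e_\theta\colon Qv\to\CC v$ is $\fg$-equivariant, so it vanishes. Next, the map
\[
Qv\to V\otimes Vv,\qquad x\mapsto\sum_{\delta\in\Phi_1}f_\delta\otimes e_\delta x,
\]
is $\fg$-equivariant, and its image lies in the kernel of the multiplication $V\otimes Vv\to M$. This kernel is contained in $\Lambda^2V\otimes v$, which has no constituent in common with $Q$. So this map vanishes as well. Therefore $\fe_1\oplus\fe_2$ annihilates $Qv$, and $Qv$ generates a proper submodule of $M$.
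\end{proof}

\begin{proposition}\label{quant}
The element $z$ acts injectively on $E$, and $E/zE\simeq A$ as a module over $U(\fn)/(z)=S$. Consequently
\[
H_p(\fn,E)\simeq\bigoplus_q R_{p,q}
\]
as $\fg$-modules. An irreducible $\fl$-submodule of $H_p(\fn,E)$ with highest weight $\mu-\rho$ lies in the internal degree $q=4c-1-(\mu,\theta)$.
\end{proposition}

\begin{proof}
The vectors killed by a power of $z$ form a submodule of $E$, because $\operatorname{ad}z$ is nilpotent. It does not contain $v$, since $v$ is a highest weight vector of negative weight $-2c$ for the $\mathfrak{sl}_2$ attached to $\theta$. As $E$ is simple, $z$ is injective.

By Lemma~\ref{sing}, $E/zE$ is a quotient of $A$. The vector $f_\alpha^kv$ is nonzero in $E$ for every $k$, because $(\lambda-\rho,\alpha)=-c<0$. It does not lie in $zE$, because $k\alpha-\theta$ is not a sum of positive roots. Since each $A_k$ is irreducible, $E/zE\simeq A$.

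The element $z$ is central in $U(\fn)$ and is a nonzerodivisor on both $U(\fn)$ and $E$. Hence
\[
\Tor^{U(\fn)}_p(\CC,E)\simeq\Tor^S_p(\CC,E/zE),
\]
compatibly with the action of $\fl$. Finally, $\theta^\vee$ acts on the part of internal degree $q$ by $-2c-q$, and $(\rho,\theta)=6c-1$.
\end{proof}

\section{Homological degrees}

\subsection{Composition factors of parabolic Verma modules}
The composition factors of $M(\mu_\gamma)$ are of the form $E(\mu_{\gamma'})$ with $\gamma'\in\Gamma$. Indeed, they have the same central character and are locally finite over $\fl$.

We use the following consequence of Jantzen's sum formula \cite{Ja}, see also \cite[\S9.13]{Hu}. Let $\mu\in\Xi$. \emph{Every composition factor of the maximal proper submodule of $M(\mu)$ is a composition factor of some $M(\mu')$, where $\mu'\in\Xi$ is $W_0$-conjugate to $s_\delta\mu$ for a root $\delta\in\Phi_1\cup\{\theta\}$ with $(\mu,\delta)>0$.}

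\begin{lemma}\label{order}
If $E(\mu_{\gamma'})$ is a composition factor of the maximal proper submodule of $M(\mu_\gamma)$, then $p(\gamma')>p(\gamma)$.
\end{lemma}

\begin{proof}
Suppose first that $\mu_{\gamma'}$ is $W_0$-conjugate to $s_\delta\mu_\gamma$, with $\delta$ as above. Write $\mu_\gamma=w\Lambda$ with $w\gamma=\theta$, and put $\zeta=w^{-1}\delta$. Then $(\zeta,\gamma)>0$, $(\Lambda,\zeta)>0$ and $s_\delta\mu_\gamma=ws_\zeta\Lambda$. So $\gamma'$ is one of the roots $s_\zeta\gamma$, $s_\beta s_\zeta\gamma$, and
\[
(\Lambda,\gamma')=(\Lambda,\gamma)-(\zeta,\gamma)(\Lambda,\zeta)<(\Lambda,\gamma).
\]
If $(\Lambda,\gamma)\ge0\ge(\Lambda,\gamma')$, then $p(\gamma')>p(\gamma)$ by Lemma~\ref{roots}(3).

Otherwise the two numbers are nonzero and have the same sign. Then $\gamma,\gamma'\in\Gamma_1$ and $\zeta\ne\gamma$, so $s_\zeta\gamma=\gamma-\zeta$. If $\gamma'=s_\beta(\gamma-\zeta)$, then $(\gamma-\zeta,\beta)=-1$. This forces $\zeta=\beta$, which contradicts $(\Lambda,\zeta)>0$. Hence $\gamma'=\gamma-\zeta$, and $\zeta$ is a positive root of $\Psi$. Now $p(\gamma')>p(\gamma)$ by Lemma~\ref{roots}(4).

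The general case follows from the sum formula by induction on $(\Lambda,\gamma)$.
\end{proof}

\begin{lemma}\label{bound}
Every irreducible $\fl$-submodule of $H_p(\fn,E(\mu_{\gamma'}))$ is isomorphic to $V_\gamma$ for some $\gamma\in\Gamma$ with $p(\gamma)\ge p(\gamma')+p$.
\end{lemma}

\begin{proof}
For $p=0$ the homology is $V_{\gamma'}$. Let $p>0$, and let $N$ be the maximal proper submodule of $M(\mu_{\gamma'})$. Since $M(\mu_{\gamma'})$ is free over $U(\fn)$, the space $H_p(\fn,E(\mu_{\gamma'}))$ embeds into $H_{p-1}(\fn,N)$. So each of its constituents occurs in $H_{p-1}(\fn,E(\mu_{\gamma''}))$ for some composition factor $E(\mu_{\gamma''})$ of $N$. By Lemma~\ref{order} we have $p(\gamma'')\ge p(\gamma')+1$, and we conclude by induction on $p$.
\end{proof}

\subsection{Duality}
\begin{proposition}\label{degree}
Every irreducible $\fl$-submodule of $H_p(\fn,E)$ is isomorphic to $V_\gamma$ for some $\gamma\in\Gamma$ with $p(\gamma)=p$. It lies in the internal degree $q(\gamma)$.
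\end{proposition}

\begin{proof}
By Lemmas~\ref{top} and \ref{bound} such a submodule is $V_\gamma$ with $p\le p(\gamma)$. By Proposition~\ref{quant} its internal degree is $q(\gamma)$.

By \eqref{dual} the dual $\fg$-module occurs in homological degree $6c-2-p$ and in internal degree $4c-1+(\mu_\gamma,\theta)$. As an $\fl$-module it therefore has highest weight $\mu^*-\rho$ with $\mu^*=-u_0\mu_\gamma$, where $u_0$ is the longest element of $W_0$.

Let $w_0$ be the longest element of $W$. The diagram automorphism $-w_0$ fixes the trivalent node, so $w_0$ changes the signs of $\beta$, $\Lambda$ and $\rho_\Psi$. Writing $\mu_\gamma=w\Lambda$ with $w\gamma=\theta$, we get $\mu^*=u_0ww_0\Lambda$. Thus $\mu^*=\mu_{\gamma^*}$ for $\gamma^*=s_\beta w_0\gamma$. Both $\Lambda$ and $\rho_\Psi$ take opposite values on $\gamma$ and $\gamma^*$, so \eqref{pq} gives $p(\gamma^*)=6c-2-p(\gamma)$.

The inequality of the first paragraph, applied to $\gamma^*$, now reads $6c-2-p\le6c-2-p(\gamma)$. Hence $p=p(\gamma)$.
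\end{proof}

\section{Multiplicities}

\subsection{The character of $E$}
Let $n_\gamma$ be the multiplicity of $V_\gamma$ in $H_{p(\gamma)}(\fn,E)$. We have $n_{\gamma_0}=1$, and it remains to prove that $n_\gamma=(\gamma,\beta)$ for all $\gamma\in\Gamma$. By Proposition~\ref{degree} no cancellation occurs in the Euler characteristic of the homology, and
\[
\ch E=\sum_{\gamma\in\Gamma}(-1)^{p(\gamma)}n_\gamma\ch M(\mu_\gamma)
=\sum_{\eta\in W\Lambda}a(\eta)\ch\Delta(\eta).
\]
Here $\Delta(\eta)$ is the ordinary Verma module with highest weight $\eta-\rho$. The function $a$ is $W_0$-antiinvariant, and $|a(\mu_\gamma)|=n_\gamma$. Hence the formula
\[
f(w^{-1}\theta)=\varepsilon(w)\,a(w\Lambda),\qquad w\in W,
\]
defines a function on $\Phi$. It satisfies
\begin{equation}\label{odd}
f(s_\beta\gamma)=-f(\gamma)\quad(\gamma\in\Phi),\qquad |f(\gamma)|=n_\gamma\quad(\gamma\in\Gamma).
\end{equation}

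\subsection{Localization at subtori of codimension two}
\begin{lemma}\label{rel}
Let $\gamma,\zeta,\zeta'$ be roots with $(\gamma,\zeta)=(\gamma,\zeta')=1$ and $(\zeta,\zeta')\in\{0,-1\}$. Then
\[
\sum_{u\in\langle s_\zeta,s_{\zeta'}\rangle}\varepsilon(u)f(u\gamma)=0 .
\]
\end{lemma}

\begin{proof}
Choose $w\in W$ with $w\gamma=\theta$. Put $\delta=w\zeta$, $\delta'=w\zeta'$ and $W'=\langle s_\delta,s_{\delta'}\rangle$. Then $\delta,\delta'\in\Phi_1$, and we have to show that
\begin{equation}\label{want}
\sum_{u\in W'}a(uw\Lambda)=0 .
\end{equation}

Let $\xi$ be a strictly dominant integral weight, and let $P$ be the translate of $E$ from $\Lambda$ to $\xi$. It is a direct summand of $E\otimes F$ for a finite-dimensional $\fe$-module $F$. Translation off a wall takes $\ch\Delta(y\Lambda)$ to $\ch\Delta(y\xi)+\ch\Delta(ys_\beta\xi)$, see \cite[\S7.12]{Hu}. Therefore
\begin{equation}\label{num}
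e^\rho\,\ch P\prod_{\nu\in\Phi^+}(1-e^{-\nu})=\sum_{y\in W}a(y\Lambda)\,e^{y\xi}.
\end{equation}
We regard this as a function on the maximal torus $T$ of the simply connected group of $\fe$. Let $T'$ be the identity component of the subgroup $e^\delta=e^{\delta'}=1$. We claim that \eqref{num} vanishes on $T'$.

By Lemma~\ref{sing} the associated variety of the $U(\fn)$-module $E$ lies in
\[
Z=\{x\in\fn^*\mid x|_V\text{ belongs to the cone over }X\}.
\]
As a $U(\fn)$-module, $E\otimes F$ has a finite filtration with quotients isomorphic to $E$. So the associated variety of $P$ lies in $Z$ as well. Choose a $T$-stable good filtration of $P$ and a finite $T$-equivariant free resolution $F_\bullet\otimes\Sym\fn$ of $\gr P$. Then
\[
\ch P\prod_{\nu\in\Phi_1\cup\{\theta\}}(1-e^{-\nu})=\sum_i(-1)^i\ch F_i ,
\]
and this Laurent polynomial divides \eqref{num}.

Let $x\in\fn^*$ take the value $1$ on $f_\delta$ and $f_{\delta'}$ and vanish on the other root vectors. It is fixed by $T'$. It does not lie in $Z$. Otherwise the closure of its $T$-orbit would give a $T$-invariant line in $X$ joining two fixed points, and $\delta-\delta'$ would be an integer multiple of a root of $\fg$. This is impossible, because $|\delta-\delta'|^2$ equals $4$ or $6$. Hence the fibre of the resolution at $x$ is an exact complex of $T'$-modules with terms $F_i$. The claim follows.

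Two characters $e^{y\xi}$ and $e^{y'\xi}$ agree on $T'$ if and only if $y\xi-y'\xi$ lies in the plane spanned by $\delta,\delta'$. Choose $\xi$ outside finitely many proper subspaces. Then this happens only when $y'y^{-1}$ fixes the orthogonal complement of that plane pointwise. Such an element is a product of reflections in the roots lying in the plane. These roots form a system of type $A_1\times A_1$ or $A_2$ with Weyl group $W'$. So the coefficient of $e^{w\xi}|_{T'}$ in the restriction of \eqref{num} is the left hand side of \eqref{want}, and it vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\gamma\in\Gamma_1$, and let $\psi\in\Psi$ satisfy $(\gamma,\psi)=1$. Apply Lemma~\ref{rel} with $\zeta=\beta$ and $\zeta'=\psi$. By \eqref{odd} the relation becomes
\[
2f(\gamma)-2f(s_\psi\gamma)=0 .
\]
Since $\Gamma_1$ is one orbit of the Weyl group of $\Psi$, the function $f$ is constant on $\Gamma_1$. Hence $n_\gamma=n_{\gamma_0}=1$ for all $\gamma\in\Gamma_1$.

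Now take $\zeta\in\Gamma_1$ and $\zeta'=\beta-\zeta\in\Gamma_1$, so that $(\zeta,\zeta')=-1$. Lemma~\ref{rel} with $\gamma=\beta$ gives
\[
f(\beta)-f(\zeta)-f(\zeta')+f(-\zeta)+f(-\zeta')-f(-\beta)=0 .
\]
We have $s_\beta\zeta=-\zeta'$ and $s_\beta\zeta'=-\zeta$, so \eqref{odd} turns this into $f(\beta)=f(\zeta)+f(\zeta')$. Hence $n_\beta=2$. Together with Propositions~\ref{quant} and \ref{degree} this proves the theorem.\hfill$\square$

\section{The resolutions}

\subsection{Reading off the terms}
Start at $\gamma_0$, where $\mu=\rho-c\theta$ and $q=0$, and descend the weight diagram of $\Gamma_1$. A step $\gamma\mapsto\gamma-\psi$ along a simple root $\psi$ of $\Psi$ increases $q$ by $(\Lambda,\psi)\in\{1,2\}$. If $\mu_\gamma=w\Lambda$ with $w\gamma=\theta$, the new weight is the $W_0$-dominant conjugate of $ws_\psi\Lambda$. In Bourbaki's numbering, the values of $\Lambda$ on the simple roots of $\Psi$ are
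\[
(2,2,2),\qquad(2,1,2,1,2),\qquad(2,1,2,1,1,2),\qquad(1,2,1,1,2,1,2).
\]
These are also the Dynkin labels of $V_\beta$, each increased by one.

Since $|\mu_\gamma|=|\lambda|$, every irreducible summand of $R_{p,q}$ has the same $\fg$-Casimir eigenvalue $q(8c-2-q)/2$. This gives a quick check of the tables.

Below we list the highest weights for $1\le p\le3c-1$. The remaining terms are $R_{0,0}=\CC$ and those given by \eqref{dual}.

\subsection{The two small cases}
For $(\PP^1)^3$ the theorem gives the familiar Betti numbers $1,9,16,9,1$. For $\Gr(3,6)$, where $V$ has highest weight $\om_3$, it gives:
\[
\begin{array}{cc|l|r}
p&q&\text{highest weights}&\dim R_{p,q}\\ \hline
1&2&\om_1+\om_5&35\\
2&3&\om_1+\om_2,\quad\om_4+\om_5&140\\
3&4&\om_2+\om_4&189\\
3&5&3\om_1,\quad3\om_5&112\\
4&6&2\om_1+\om_4,\quad\om_2+2\om_5,\quad2\om_3&735\\
5&7&\om_1+\om_3+\om_5\ \text{(twice)}&1080
\end{array}
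\]

\subsection{The spinor variety $\Gr^+_{\mathrm{iso}}(6,12)$}
Here $V$ has highest weight $\om_6$, and $R_{16-p,22-q}\simeq R_{p,q}$.
\[
\begin{array}{cc|l|r}
p&q&\text{highest weights}&\dim R_{p,q}\\ \hline
1&2&\om_2&66\\
2&3&\om_1+\om_5&352\\
3&4&2\om_5&462\\
3&5&2\om_1+\om_6&2\,112\\
4&6&\om_1+\om_5+\om_6,\quad2\om_1+\om_2&10\,945\\
5&7&\om_4+\om_6,\quad\om_1+\om_2+\om_5&22\,528\\
5&8&4\om_1&1\,287\\
6&8&\om_2+\om_4&21\,021\\
6&9&3\om_6,\quad3\om_1+\om_5&13\,376\\
7&10&\om_2+2\om_6,\quad2\om_1+\om_4,\quad2\om_3&62\,920\\
8&11&\om_1+\om_3+\om_6\ \text{(twice)}&87\,360
\end{array}
\]

\subsection{The Freudenthal variety}
Here $V$ has highest weight $\om_7$, and $R_{28-p,38-q}\simeq R_{p,q}$.
\[
\begin{array}{cc|l|r}
p&q&\text{highest weights}&\dim R_{p,q}\\ \hline
1&2&\om_1&133\\
2&3&\om_2&912\\
3&5&\om_5&27\,664\\
4&6&\om_1+\om_6&152\,152\\
5&7&2\om_1+\om_7&320\,112\\
5&8&2\om_6&617\,253\\
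6&8&3\om_1&238\,602\\
6&9&\om_1+\om_6+\om_7&4\,522\,000\\
7&10&2\om_1+\om_6,\quad\om_3+2\om_7&14\,101\,857\\
8&11&\om_1+\om_3+\om_7&21\,633\,248\\
8&12&\om_2+3\om_7&12\,609\,597\\
9&12&2\om_3&13\,728\,792\\
9&13&\om_1+\om_2+2\om_7,\quad\om_6+3\om_7&78\,772\,176\\
10&14&\om_1+\om_6+2\om_7,\quad\om_2+\om_3+\om_7&206\,646\,375\\
10&15&5\om_7&2\,785\,552\\
11&15&\om_3+\om_6+\om_7,\quad\om_2+\om_4&289\,650\,592\\
11&16&\om_1+4\om_7&25\,273\,458\\
12&16&\om_4+\om_6&209\,868\,813\\
12&17&\om_3+3\om_7,\quad3\om_2&134\,980\,560\\
13&18&\om_4+2\om_7,\quad2\om_5,\quad2\om_2+\om_6&510\,011\,775\\
14&19&\om_2+\om_5+\om_7\ \text{(twice)}&678\,132\,000
\end{array}
\]
The sum $\sum(-1)^p\dim R_{p,q}\,t^q$ equals $(1-t)^{28}$ times the $h$-polynomial of $X$, whose coefficients are
\[
1,\ 28,\ 273,\ 1248,\ 3003,\ 4004,\ 3003,\ 1248,\ 273,\ 28,\ 1 .
\]
The Hilbert series alone does not determine the Betti numbers, since two consecutive homological degrees contribute for $q=8,12,15,16$.

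By \cite[\S3]{GKR} we have $R_{p,q}\simeq H^{q-p}(L_{\ge2},\CC)_q$ as algebras, where $L$ is the graded Lie superalgebra Koszul dual to $A$. So the table describes the whole cohomology of $L_{\ge2}$. Its first two cohomology groups give a minimal presentation.

\begin{corollary}
For the Freudenthal variety the Lie superalgebra $L_{\ge2}$ has cohomological dimension $10$. It is minimally generated by the $E_7$-modules of dimensions $133$ and $912$, in degrees $2$ and $3$. Its minimal relations form four irreducible modules, with highest weights $\om_5$, $\om_1+\om_6$, $2\om_1+\om_7$, $3\om_1$, in degrees $5,6,7,8$. The algebra $R$ is not generated by $H^1(L_{\ge2},\CC)$.
\end{corollary}

\begin{proof}
The largest value of $q-p$ is $38-28=10$. The generators and the relations are dual to the components with $q-p=1$ and $q-p=2$, and all $E_7$-modules are self-dual. A product of two classes from $H^1$ has internal degree at most $6$, whereas $R_{5,7}\ne0$.
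\end{proof}

The last assertion contrasts with $\Gr(2,N)$, whose syzygy algebra is quadratic and Koszul \cite[\S4]{GKR}.

\subsection{Limits of the method}\label{limits}
The argument needs a highest weight module $E$ that quantizes $A$ as in Proposition~\ref{quant}. Its existence forces all syzygies of a given internal degree to share one Casimir eigenvalue. This fails already for $\Gr^+_{\mathrm{iso}}(7,14)$, whose linear second syzygies consist of two irreducible modules, of dimensions $64$ and $4928$, with different eigenvalues. The syzygies of the larger spinor varieties and of general grassmannians therefore require a different idea, and we leave them open.

\end{document}
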